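\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\h}{\mathbf H}
\newcommand{\E}{\mathbf E}
\newcommand{\p}{\mathbf P}
\newcommand{\LC}{\mathbf L}
\newcommand{\CR}{\mathcal R}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title{Reversibility of imaginary geometry light cones\\ and of $\SLE_\kappa(\rho)$ for $\rho<-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $\kappa\in(0,4)$, $\theta\in[0,\pi]$, and a simply connected domain with marked boundary points $x,y$. The \emph{light cone} of opening angle $\theta$ is the set of points accessible from $x$ along flow lines of the Gaussian free field that are aimed at $y$ and whose angles vary in an interval of length $\theta$. For $\theta=0$ it is an $\SLE_\kappa(\rho_1;\rho_2)$ curve, which Miller and Sheffield proved to be reversible.

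We prove that the light cone is reversible for every opening angle: its law is invariant under anti-conformal maps exchanging $x$ and $y$. We also compute the reversal for arbitrary piecewise constant boundary data. Light cones are the ranges of $\SLE_\kappa(\rho)$ processes with $\rho<-2$. These curves are not reversible. We show that, inside each bead of the hull, reversing time has the same effect in law as moving every excursion to the opposite side of the region it cuts off.

The proof reverses the stable L\'evy process that encodes the curve on a Liouville quantum gravity surface, and shows that the resulting homeomorphism is conformal.
\end{abstract}

\tableofcontents

\section{Introduction}

The Schramm--Loewner evolution $\SLE_\kappa$ is a random curve grown from a boundary point $x$ of a simply connected domain $D$ towards another boundary point $y$. Although its definition treats the two points very differently, Zhan \cite{Z08} proved that for $\kappa\le4$ the time-reversal is an $\SLE_\kappa$ from $y$ to $x$. Miller and Sheffield \cite{IG2} extended this to $\SLE_\kappa(\rho_1;\rho_2)$ for all $\rho_1,\rho_2>-2$, viewing these curves as flow lines of the Gaussian free field (GFF). Zhan \cite{Z22} and Yu \cite{Yu} then computed the time-reversal with any finite number of boundary force points. All of these results stop at the weight $-2$.

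The process $\SLE_\kappa(\rho)$ is nevertheless defined for all $\rho>-2-\frac\kappa2$. In the \emph{light cone regime}
\begin{equation}\label{eq:regime}
\kappa\in(0,4),\qquad \max\left(\tfrac\kappa2-4,\,-2-\tfrac\kappa2\right)<\rho<-2,
\end{equation}
it is a self-intersecting curve whose range is a fractal carpet. Miller and Sheffield \cite{LC} identified this carpet as a \emph{light cone}, the set of points accessible by flow lines whose angles may vary within a fixed interval. Light cones interpolate between $\SLE_\kappa$, at opening angle $0$, and the range of $\SLE_{16/\kappa}$, at opening angle $\pi$.

Accessibility from $x$ is not a symmetric notion. Flow lines of equal angle merge when followed forwards, so the network that generates a light cone does not look like its own reversal. We show that the light cone itself does.

\subsection{Main results}

Throughout, $\kappa\in(0,4)$, $\theta\in[0,\pi]$, and
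\[
\kappa'=\frac{16}\kappa,\qquad \lambda=\frac\pi{\sqrt\kappa},\qquad \chi=\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2,\qquad a=\frac{\theta\chi}\lambda .
\]
Fix $\rho_1,\rho_2>-2$, and let $h$ be a GFF on $\h$ with boundary values $-\lambda(1+\rho_1+a)$ on $\R_-$ and $\lambda(1+\rho_2)$ on $\R_+$. Let $\LC$ be the closure of the set of points reached by flow lines of $h$ that start at $0$ and change angle finitely many times within $[0,\theta]$. The left and right boundaries of $\LC$ are the flow lines $\eta_L$ and $\eta_R$ of angles $\theta$ and $0$. They are an $\SLE_\kappa(\rho_1;\rho_2+a)$ and an $\SLE_\kappa(\rho_1+a;\rho_2)$, respectively. We call the image of $\LC$ under a conformal map $(\h,0,\infty)\to(D,x,y)$ the \emph{$(\theta;\rho_1,\rho_2)$ light cone from $x$ to $y$}.

\begin{theorem}\label{thm:main}
Let $D$ be a Jordan domain and let $x,y\in\partial D$ be distinct. For all $\kappa\in(0,4)$, $\theta\in[0,\pi]$ and $\rho_1,\rho_2>-2$, the $(\theta;\rho_1,\rho_2)$ light cone from $x$ to $y$ has the same law as the $(\theta;\rho_2,\rho_1)$ light cone from $y$ to $x$. Equivalently, its law is invariant under the anti-conformal automorphisms of $D$ that exchange $x$ and $y$.
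\end{theorem}

The case $\theta=0$ is the main theorem of \cite{IG2}, which we use as an input. The case $\theta=\pi$, $\kappa\in(2,4)$ follows from the main theorem of \cite{IG3}. When $\theta\ge\theta_c:=\pi\kappa/(4-\kappa)$, the light cone fills the region between $\eta_L$ and $\eta_R$, and the statement again reduces to \cite{IG2}. The new case is the whole interval $0<\theta<\min(\pi,\theta_c)$. It corresponds exactly to \eqref{eq:regime} under the relation $\rho=-2-a$.

We deduce Theorem~\ref{thm:main} from a statement about curves. Let $\eta$ be an $\SLE_\kappa(\rho)$ in $\h$ from $0$ to $\infty$ with force point $0^+$, where $(\kappa,\rho)$ satisfies \eqref{eq:regime}. Each component of $\h\setminus\eta$, called a \emph{pocket}, is cut off by a single excursion of $\eta$. This excursion traces the left side of the pocket after the right side is already present. The time-reversal of $\eta$ does these things in the opposite order, so it is not an $\SLE_\kappa(\rho)$.

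Let $\eta^\dagger$ be obtained from $\eta$ by replacing each excursion with the right side of its pocket, traversed between the same endpoints. Let $\sigma$ be the first time at which $\eta$ hits $-1$, and let $K_\sigma$ be the hull at that time. A \emph{bead} is a component of the interior of $K_\sigma$ whose boundary avoids $[0,\infty)$. The beads are the components of this interior other than the one adjacent to the origin. Write $\CR$ for time-reversal and put $J(z)=-1/z$.

\begin{theorem}\label{thm:curve}
Assume \eqref{eq:regime}. The curves $\eta$ and $\eta^\dagger$ traverse each bead during a single interval of time. Given $K_\sigma$, the restrictions of $(\eta,\eta^\dagger)$ to these intervals are independent conformal images of a scale-invariant pair $(\xi,\xi^\dagger)$ of curves in $\ol\h$ from $\infty$ to $0$. Up to reparameterization,
\[
\big(\CR(J\circ\xi^\dagger),\,\CR(J\circ\xi)\big)\ \stackrel d=\ (\xi,\xi^\dagger).
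\]
\end{theorem}

Theorem~\ref{thm:quantum} gives the corresponding symmetry for the entire hull, regarded as a Liouville quantum gravity (LQG) surface.

Our last result allows any number of force points. Let $r\colon\R\setminus\{0\}\to(-2,\infty)$ be piecewise constant with finitely many jumps. Let $\p_r$ be the law of $(\LC,\eta_L,\eta_R)$ when $h$ has boundary values $-\lambda(1+r+a)$ on $\R_-$ and $\lambda(1+r)$ on $\R_+$. Put $\wh r(x)=r(1/x)$. For a jump point $x\ne0$ of $\wh r$, let $\wh\rho_x$ be the jump in the direction away from $0$. Let $\psi_x$ map the component of $\h\setminus\LC$ adjacent to $x$ conformally onto $\h$, sending $x$ to $\operatorname{sign}(x)$ and sending the first and last points of its boundary visited by $\eta_L$ (if $x<0$) or $\eta_R$ (if $x>0$) to $0$ and $\infty$.

\begin{theorem}\label{thm:multi}
For all $\kappa\in(0,4)$ and $\theta\in[0,\pi]$, the image of $\p_r$ under $z\mapsto1/\ol z$, with the two curves reversed, is
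\[
c\prod_x|x\,\psi_x'(x)|^{\wh\rho_x(\kappa-4)/(2\kappa)}\,d\p_{\wh r}
\]
for a constant $c\in(0,\infty)$. The product is over the jump points of $\wh r$.
\end{theorem}

The case $\theta=0$ is Yu's theorem \cite{Yu} for $\kappa<4$, which is also an input to the proof.

We do not treat the loop-making regime $-2-\frac\kappa2<\rho\le\frac\kappa2-4$ of \cite{MSW}, where the range is an $\SLE_{\kappa'}$ with loops attached. We also do not assert that the range of the whole curve $\eta$ in $\h$ is invariant under inversion.

\subsection{Relation to previous work}

Before \cite{IG2}, reversibility of $\SLE_\kappa(\rho)$ was known for one force point in the non-boundary-hitting range \cite{Dub,Z10}. For $\kappa'>4$ and two force points at the seed, time-reversal is treated in \cite{IG3,IG4}. It is also noted in \cite{IG2} that the \emph{fan}, the union of the flow lines of fixed angles, is reversible. The fan has the dimension of a single flow line, while the light cone has strictly larger dimension \cite{Mil}. We know of no earlier reversibility result for light cones with $0<\theta<\min(\pi,\theta_c)$.

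Our proof rests on two descriptions of $\SLE_\kappa(\rho)$ in the regime \eqref{eq:regime}. The first is the GFF construction of Miller and Sheffield \cite{LC}. The second is the encoding by a stable L\'evy process due to Kavvadias and Miller \cite{KM}. The latter is the continuum analogue of the walk encoding of bipolar-oriented planar maps \cite{KMSW}, for which reversing the orientation of all edges reverses the walk. That discrete symmetry is the model for our argument.

LQG has been used before to prove reversibility statements for $\SLE$; see \cite{AHS,ASY,AY}. Here the difficulty is that the interface is a carpet, so the removability of simple $\SLE$ curves is not available. Our replacement, Proposition~\ref{prop:rigid}, is inspired by the uniqueness theorem of McEnteggart, Miller and Qian \cite{MMQ}. Like their proof and that of Jones and Smirnov \cite{JS}, it establishes absolute continuity on lines.

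\subsection{Outline}

Section~\ref{sec:prelim} states the results that we import and sketches the proof. Section~\ref{sec:rigid} gives the criterion for conformality. In Section~\ref{sec:top} we show that the boundary length process determines the self-intersections of $\eta$. These two facts are combined in Section~\ref{sec:quantum} to reverse the hull as a quantum surface. We remove the quantum field and prove Theorem~\ref{thm:curve} in Section~\ref{sec:beads}. Theorems~\ref{thm:main} and~\ref{thm:multi} are proved in Sections~\ref{sec:main} and~\ref{sec:multi}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Flow lines and light cones}\label{subsec:ig}

We use the conventions of \cite{IG1}. Flow lines are determined by the field. Given finitely many of them, the field in the complementary components consists of independent GFFs with flow line boundary values. Two flow lines of equal angle merge when they meet. For unequal angles differing by less than $\pi$, the line of larger angle may cross the other from right to left, at most once, and otherwise stays to its left.

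The light cone started from a boundary set $A$ is the closure of the union of countably many angle-varying flow lines. They start from a countable dense subset of $A$, use a countable dense set of angles in $[0,\theta]$ that includes $0$ and $\theta$, and change angle at rational times. We use the standard fact that these choices are immaterial; see \cite[Section~3]{LC} and \cite[Section~3]{Mil}. In particular, the light cone almost surely contains any further such path that starts from an independently chosen point of $\ol A$ and changes angle at stopping times. (Flow lines of equal angle from nearby points merge quickly with high probability.) The light cone is therefore a conformally covariant function of the field.

Consider a region bounded on the left by a flow line of angle $\theta$ and on the right by a flow line of angle $0$. Map it to $\h$, sending the first and last points of its boundary to $0$ and $\infty$. The field then has boundary values
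\begin{equation}\label{eq:beaddata}
\lambda-\theta\chi\ \text{ on }\R_-,\qquad -\lambda\ \text{ on }\R_+.
\end{equation}
Let $\Lambda$ be the union of $\R$ with the light cone of this field started from $\R$. Its law is scale invariant.

\begin{lemma}\label{lem:restrict}
Let $\LC$ be a light cone with angles in $[0,\theta]$. Condition on finitely many flow lines of angle $0$ or $\theta$ issued from its starting set. Let $B$ be a complementary component in which the field has the boundary data \eqref{eq:beaddata}, and each of whose two sides lies in one of these flow lines or in the starting set. Then $\LC\cap\ol B$ is the conformal image of $\Lambda$ generated by $h|_B$.
\end{lemma}

\begin{proof}
Among the paths generating $\LC$ are those that leave a dense subset of $\partial B$ at every admissible angle. This gives one inclusion. Conversely, a generating path that enters $B$ does so at a point of $\partial B$ determined by the conditioning and the field outside $B$. It then continues as an angle-varying flow line of $h|_B$ until it leaves through the last point of $B$. By the fact recalled above, it lies in the image of $\Lambda$.
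\end{proof}

\subsection{$\SLE_\kappa(\rho)$ in the light cone regime}

From here to the end of Section~\ref{sec:beads} we assume \eqref{eq:regime}, with $\rho=-2-a$. The process $\eta$ is driven by a pair $(W,V)$ in which $V-W$ is a multiple of a Bessel process of dimension $1+2(\rho+2)/\kappa\in(0,1)$. Let $K_t$ be the closed hull at capacity time $t$, let $\h_t=\h\setminus K_t$, and let $f_t\colon\h_t\to\h$ be the centered Loewner map.

Put $Z=\{t:V_t=W_t\}$. This set is perfect and nowhere dense. We call its complementary intervals \emph{gaps}, and their left and right endpoints \emph{opening} and \emph{closing times}. At a stopping time $s\in Z$, the curve $f_s(\eta(s+\cdot))$ is an $\SLE_\kappa(\rho)$ independent of the past.

Let $h$ be a GFF on $\h$ with boundary values $-\lambda$ on $\R_-$ and $\lambda(1+\rho)=-\lambda-\theta\chi$ on $\R_+$. Its flow lines of angle $\theta$ bounce off $\R_-$ and merge into $\R_+$. Declare $w$ to precede $w'$ if the flow line of angle $\theta$ from $w$ merges into the right side of the one from $w'$. This order is traced by a continuous space-filling $\SLE_{\kappa'}$ curve $\eta'$ from $0$ to $\infty$ \cite{IG4}.

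\begin{theorem}[{\cite[Theorems~1.1, 1.2 and Section~3]{LC}, \cite[Theorem~1.2]{Mil}}]\label{thm:LC}
The process $\eta$ is a continuous transient curve. It can be realized as a function of $h$ in such a way that the following hold almost surely.
\begin{enumerate}
\item[(a)] The range of $\eta$ is the light cone of $h$ started from $\R_-$ with angles in $[0,\theta]$. Its Hausdorff dimension is $(\kappa+2a)(\kappa+8-2a)/(8\kappa)<2$.
\item[(b)] The pockets are in bijection with the gaps. During a gap $(s,t)$, the curve $\eta$ is a simple arc in $\h_s$. At time $t$ it lands on the right boundary of $\h_s$ and cuts off the pocket. This arc, the left side of the pocket, is a flow line of angle $0$. The right side is a flow line of angle $\theta$, continued along $\R_+$ if it merges there. We call $\eta(s)$ and $\eta(t)$ the opening and closing points.
\item[(c)] The pockets are ordered by the flow lines of angle $\theta$ along their right sides. This is the order in which $\eta'$ first enters them, which it does at their opening points.
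\end{enumerate}
\end{theorem}

For $t\in Z$, the hull $K_t$ is the union of $\eta([0,t])$ and the closures of the pockets cut off by time $t$. The set $\eta([0,t])\cup\R$ is locally connected, so only finitely many of these pockets exceed any given diameter. Hence $\eta^\dagger$ is continuous.

For an opening time $s$, let $j(s)$ be the time at which $\eta'$ first enters the corresponding pocket. Every other point of $Z$ is a decreasing limit of opening times, and we extend $j$ by taking limits. By (c) and continuity,
\begin{equation}\label{eq:j}
\eta=\eta'\circ j\ \text{ on }Z,\qquad j\colon Z\to[0,\infty)\text{ non-decreasing}.
\end{equation}

\begin{proposition}[{\cite[Proposition~3.4 and Section~6]{GHM}}]\label{prop:GHM}
Almost surely, $\eta'$ visits each point of $\h$ finitely many times. Moreover, for every compact $C\subset\h$ and $\epsilon>0$, each segment of $\eta'$ in $C$ with sufficiently small diameter $\delta$ contains a ball of radius $\delta^{1+\epsilon}$.
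\end{proposition}

These statements are proved in \cite{GHM} for whole-plane space-filling $\SLE$. They transfer to $\eta'$ by absolute continuity, since the segments of the curve in a compact set are determined by the field in a neighborhood of that set. Almost every point is visited only once, so segments over disjoint time intervals have disjoint interiors.

\subsection{Quantum boundary lengths}

Let $(\h,\Phi,0,\infty)$ be a $\sqrt\kappa$-LQG wedge of weight $\rho+4$ \cite{DMS}, independent of $h$. Each pocket, with the restriction of $\Phi$ and its opening and closing points, is a doubly marked quantum surface. The quantum length of an $\SLE_\kappa$ arc is the same from either side \cite{She}.

For $t\in Z$, let $X_t$ be the quantum length of the outer boundary of $K_t$ from $\eta(t)$ to the leftmost point of $K_t\cap\R$, minus the quantum length of $K_t\cap\R_-$. Define $Y_t$ in the same way on the right.

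\begin{theorem}[{\cite[Theorems~1.1 and~1.3]{KM}}]\label{thm:KM}
\leavevmode
\begin{enumerate}
\item[(a)] The ordered pockets form a quantum wedge of weight $\rho+2$. That is, when indexed by a parameter $u$ called quantum natural time, they form a Poisson point process with intensity $du\otimes\mathcal M$. Here $\mathcal M$ is the measure on doubly marked surfaces built from the It\^o excursion measure of a Bessel process of dimension $1+2(\rho+2)/\kappa$. The law of the curve-decorated wedge is invariant under cutting along $\eta$ for a fixed amount of quantum natural time.
\item[(b)] In quantum natural time, $(X,Y)$ is a strictly stable L\'evy process of index $1-2(\rho+2)/\kappa\in(1,2)$. It jumps exactly at the pockets: $X$ goes up by the length of the left side, and $Y$ goes down by the length of the right side.
\end{enumerate}
\end{theorem}

We record two consequences. First, $X$ and $Y$ are the compensated sums of their jumps, so they are determined by the pockets. Second, $\mathcal M$ is invariant under exchanging the two marked points. Indeed, parameterize the surface by the strip $\R\times(0,\pi)$. The averages of the field on vertical lines are encoded by a Bessel excursion, whose law is invariant under time-reversal. The remaining part of the field is independent of these averages, and its law is invariant under $z\mapsto i\pi-z$.

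We continue to use capacity time, and write $\tau_T$ for the capacity time corresponding to quantum natural time $T$. On each gap we parameterize $\eta^\dagger$ so that $\eta$ and $\eta^\dagger$ have always covered equal fractions of the quantum lengths of the two sides. We interpolate $X$ and $Y$ linearly in this fraction. Then $X$ and $Y$ are continuous, with $X$ strictly increasing and $Y$ strictly decreasing on each gap.

For $t\in Z$, parameterize the left and right boundaries of $\h_t$ by quantum length:
\[
\beta^L_t\colon(-\infty,X_t]\to\partial\h_t,\qquad \beta^R_t\colon(-\infty,Y_t]\to\partial\h_t,\qquad \beta^L_t(X_t)=\beta^R_t(Y_t)=\eta(t).
\]
These maps are continuous and are not constant on any interval. By the definition of $X$ and $Y$, a prime end keeps its parameter until it is swallowed. At the moment when the extreme point of a swallowed arc is reached, it is the tip, so $X$ or $Y$ equals its parameter. Hence, for $s\le t$ in $Z$, the parameters swallowed during $[s,t]$ are those in $[\inf_{[s,t]}X,X_s]$ on the left and those in $[\inf_{[s,t]}Y,Y_s]$ on the right, and
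\begin{equation}\label{eq:consistent}
\beta_s^L=\beta_t^L\ \text{ on }\big(-\infty,\textstyle\inf_{[s,t]}X\big],\qquad \beta_s^R=\beta_t^R\ \text{ on }\big(-\infty,\textstyle\inf_{[s,t]}Y\big].
\end{equation}
If $(s,t)$ is a gap and $v\in[s,t]$, then
\begin{equation}\label{eq:sides}
\eta(v)=\beta^L_t(X_v),\qquad \eta^\dagger(v)=\beta^R_s(Y_v).
\end{equation}

\subsection{Idea of the proof}

Run $\eta$ for quantum natural time $T$. List its pockets in the opposite order and exchange the marked points of each. By Theorem~\ref{thm:KM}, the new list is the list of pockets of a second copy of the process. The two hulls are glued together from the same surfaces by the same rule, so they are homeomorphic by a map that is conformal in every pocket. The main point is that this map is also conformal across the light cone. We then single out the beads, whose law as conformal objects can be read off from the GFF.

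\section{A criterion for conformality}\label{sec:rigid}

In this section $S\subset\R$ is compact, and an \emph{interval} is the intersection of $S$ with an interval of $\R$.

\begin{definition}
A continuous map $f\colon S\to\C$ is \emph{tame} in an open set $U$ if the following holds for every compact $C\subset U$ and every $\epsilon>0$. For all sufficiently small $r$ and all $x\in C$, the set $f^{-1}(B(x,r))$ can be covered by at most $r^{-\epsilon}$ intervals, each of which is mapped into $B(x,2r)$.
\end{definition}

Tameness is preserved by increasing or decreasing changes of parameter.

\begin{lemma}\label{lem:tame}
Almost surely, for every $t$, the restriction of $\eta$ to $Z\cap[0,t]$ is tame in $\h$.
\end{lemma}

\begin{proof}
Consider the maximal time intervals spent by $\eta'$ in $B(x,2r)$ during which it meets $B(x,r)$. The image of each has diameter at least $r$. By Proposition~\ref{prop:GHM}, it contains a ball of radius $r^{1+\epsilon/3}$ once $r$ is small, uniformly in $x\in C$. These balls are disjoint and lie in $B(x,2r)$. So there are at most $4r^{-2\epsilon/3}\le r^{-\epsilon}$ such intervals. Their preimages under the map $j$ of \eqref{eq:j} form the required cover.
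\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\varphi\colon U\to\wt U$ be a homeomorphism between open subsets of $\C$. Let $f,\wt f\colon S\to\C$ be tame in $U$ and $\wt U$ respectively, and suppose that $\wt f(t)=\varphi(f(t))$ whenever $f(t)\in U$. If $E=f(S)\cap U$ has Hausdorff dimension less than $2$ and $\varphi$ is holomorphic on $U\setminus E$, then $\varphi$ is holomorphic on $U$.
\end{proposition}

\begin{proof}
Fix a closed rectangle $Q\subset U$ with sides parallel to the axes, and a compact neighborhood $C\subset U$ of $Q$. Choose $p\in(1,2)$ larger than $\dim E$, and let $q>2$ be its conjugate exponent. Choose $\epsilon>0$ with $p-\epsilon>\dim E$ and $2+\epsilon<q$.

\emph{Step 1: a variation bound for $\wt f$.} There are constants $A,\delta_0>0$ such that
\begin{equation}\label{eq:var}
\sum_k\big(\diam\wt f(I_k)\big)^q\le A
\end{equation}
whenever the $I_k$ are disjoint intervals whose images lie in $\varphi(C)$ and have diameter at most $\delta_0$.

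To see this, let $r=2^{-n}$ be small, and cover $\varphi(C)$ by $O(r^{-2})$ balls of radius $r$ centered in $\varphi(C)$. Tameness gives $O(r^{-2-\epsilon})$ intervals that cover $\wt f^{-1}(\varphi(C))$ and have images of diameter at most $4r$. If $\diam\wt f(I_k)\in(4r,8r]$, then $I_k$ meets one of these intervals without being contained in it. For each of them, this can happen for at most two values of $k$. The left side of \eqref{eq:var} is therefore at most a constant times $\sum_n2^{n(2+\epsilon-q)}<\infty$.

\emph{Step 2: an efficient cover.} Let $\delta>0$ be small. Cover the compact set $E\cap Q$ by finitely many balls $B(x_i,r_i)$ with $x_i\in Q$, $r_i<\delta$ and $\sum_ir_i^{p-\epsilon}<\delta$. By tameness of $f$, the set $f^{-1}(Q)$ is covered by finitely many intervals $I_k$ with $f(I_k)\subset C$ and
\[
\sum_k\big(\diam f(I_k)\big)^p\le\sum_ir_i^{-\epsilon}(4r_i)^p\le4^p\delta .
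\]
After shortening the intervals, we may assume that they are disjoint. Since $\varphi$ is uniformly continuous on $C$, the bound \eqref{eq:var} applies for small $\delta$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_k\diam f(I_k)\,\diam\wt f(I_k)\le4\delta^{1/p}A^{1/q}.
\end{equation}

\emph{Step 3: absolute continuity on lines.} Let $\ell_y$ be the horizontal segment of $Q$ at height $y$. The set $\varphi(E\cap\ell_y)$ is covered by those $\wt f(I_k)$ for which $f(I_k)$ meets $\ell_y$. The integral over $y$ of the sum of their diameters is at most the left side of \eqref{eq:holder}. Letting $\delta\to0$, Fatou's lemma shows that $\mathcal H^1(\varphi(E\cap\ell_y))=0$ for almost every $y$.

Also $\int_{Q\setminus E}|\varphi'|^2\le\operatorname{area}\varphi(Q)<\infty$, so $\varphi'$ is integrable on $\ell_y\setminus E$ for almost every $y$. If $y$ has both properties and $z,w\in\ell_y$, then
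\[
|\varphi(z)-\varphi(w)|\le\mathcal H^1\big(\varphi([z,w])\big)\le\int_{[z,w]\setminus E}|\varphi'| .
\]
Thus $\varphi$ is absolutely continuous on almost every horizontal segment, and likewise on almost every vertical one. Since $E$ has zero area, $\varphi$ belongs to $W^{1,2}$ in the interior of $Q$, and $\ol\partial\varphi=0$ almost everywhere. Weyl's lemma completes the proof.
\end{proof}

\section{The boundary lengths determine the topology}\label{sec:top}

The gluing rule in Proposition~\ref{prop:top} is described in \cite[Section~1.3]{KM}. We need to know that the embedded curve makes exactly these identifications, and we include a proof.

\begin{lemma}\label{lem:finite}
Almost surely, $\eta$ visits each point of $\ol\h$ finitely many times.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:LC}(b), a visit during a gap is a first visit. So it suffices to count visits at times in $Z$.

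The map $j$ is finite-to-one. Otherwise, by \eqref{eq:j}, $\eta$ would be constant on an infinite set of the form $Z\cap[s,t]$. Since a stable process of index greater than $1$ is monotone on no interval, this set contains times $s'<t'$ with $X_{t'}<X_{s'}$. The first passage times of $X$ after $s'$ to the levels in $[X_{t'},X_{s'}]$ lie in $Z$. By \eqref{eq:consistent}, $\eta$ visits the non-trivial arc $\beta^L_{s'}([X_{t'},X_{s'}])$ at these times, a contradiction. Proposition~\ref{prop:GHM} and \eqref{eq:j} now give the claim for points of $\h$.

For boundary points, take a stopping time $s\in Z$ such that $\eta(s)\in\h$ with positive probability. One exists because the closing times are dense in $Z$. On this event, $f_s^{-1}$ maps a neighborhood of $0$ in $\ol\h$ into $\h$. Thus $f_s(\eta(s+\cdot))$ visits each point of that neighborhood finitely often. This curve is an $\SLE_\kappa(\rho)$ independent of the event. So $\eta$ itself almost surely has finite multiplicities in some neighborhood of $0$, and by scale invariance it has them everywhere.
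\end{proof}

For $s<t$, write $s\sim_Xt$ if $X_s=X_t=\inf_{[s,t]}X$. Define $s\sim_Yt$ in the same way.

\begin{proposition}\label{prop:top}
Almost surely, for every $\tau\in Z$, the identifications made by $\eta$ and $\eta^\dagger$ on two disjoint copies of $[0,\tau]$ are exactly those generated by the following relations:
\begin{enumerate}
\item[(i)] $\eta(t)=\eta^\dagger(t)$ for $t\in Z$;
\item[(ii)] $\eta(s)=\eta(t)$ for $s\sim_Xt$;
\item[(iii)] $\eta^\dagger(s)=\eta^\dagger(t)$ for $s\sim_Yt$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first check that the relations hold. Relation (i) is the definition of $\eta^\dagger$. If $s\sim_Xt$, then $t\in Z$, because $X$ increases on gaps. By \eqref{eq:consistent}, together with \eqref{eq:sides} if $s\notin Z$, we have $\eta(s)=\beta_t^L(X_s)=\eta(t)$. Similarly, if $s\sim_Yt$, then $s\in Z$ and $\eta^\dagger(t)=\beta^R_s(Y_t)=\eta^\dagger(s)$.

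For the converse, fix a point $p$. A \emph{visit} is a visit to $p$ by either curve, where visits at a common time in $Z$ are identified. In a gap the two curves are at different points, so distinct visits occur at distinct times. We claim that a visit at time $t$, if it is not the earliest, is related by (ii) or (iii) to an earlier visit. That earlier visit is then a visit of $\eta$, since in (iii) the earlier time lies in $Z$. By Lemma~\ref{lem:finite} and induction, the claim links every visit to the earliest one, using only earlier times. This proves the proposition.

A visit of $\eta$ during a gap is the earliest visit, by Theorem~\ref{thm:LC}(b). In the two remaining cases we will find $s\in Z$ with $s<t$ such that
\begin{equation}\label{eq:alt}
p=\beta_s^L(X_t)\text{ and }X_t=\inf_{[s,t]}X,\qquad\text{or}\qquad p=\beta_s^R(Y_t)\text{ and }Y_t=\inf_{[s,t]}Y.
\end{equation}

\emph{Case 1: $t\in(s,s']$ for a gap $(s,s')$, and $p=\eta^\dagger(t)$.} The second alternative holds by \eqref{eq:sides}.

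\emph{Case 2: $t\in Z$ is not a closing time.} Then $t$ is an increasing limit of closing times. By Lemma~\ref{lem:finite}, we may choose a closing time $s<t$, later than some earlier visit, such that $\eta$ avoids $p$ during $[s,t)$. Then $p\in\partial\h_s$.

The closing times are exhausted by countably many stopping times, so $f_s(\eta(s+\cdot))$ is a continuous curve generating its Loewner chain. At time $t-s$ it visits a real point for the first time. A real point that has been swallowed without being visited is at positive distance from the remaining domain. Hence this point is swallowed exactly at time $t-s$, and is an extreme point of the swallowed interval. This gives \eqref{eq:alt}.

Suppose now that the second alternative of \eqref{eq:alt} holds; the first is handled in the same way. If $Y\le Y_t$ somewhere on $[0,s]$, let $v$ be the last time in $[0,s]$ at which this happens. Then $v\sim_Yt$, as claimed. Otherwise \eqref{eq:consistent} shows that $p=\beta_0^R(Y_t)$ is a point of $\R_+$ outside $K_s$. In Case~2 this contradicts the choice of $s$. In Case~1 it means that $p$ is a single prime end of $\h_s$, so that the visit at time $t$ is the earliest.
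\end{proof}

\section{Time-reversal of the quantum hull}\label{sec:quantum}

\begin{theorem}\label{thm:quantum}
Assume \eqref{eq:regime} and fix $T>0$. There is a coupling of two copies $(\Phi,\eta)$ and $(\wt\Phi,\wt\eta)$ with the following properties. Write $\tau=\tau_T$ and $\wt\tau=\wt\tau_T$.
\begin{enumerate}
\item[(a)] There is a decreasing homeomorphism $t\mapsto t^*$ from $[0,\tau]$ onto $[0,\wt\tau]$ such that
\begin{equation}\label{eq:rev}
\wt X_{t^*}=Y_t-Y_\tau,\qquad \wt Y_{t^*}=X_t-X_\tau.
\end{equation}
\item[(b)] There is a homeomorphism $\varphi\colon K_\tau\to\wt K_{\wt\tau}$, conformal in the interior and preserving quantum area, such that
\begin{equation}\label{eq:phi}
\varphi(\eta(t))=\wt\eta^\dagger(t^*),\qquad \varphi(\eta^\dagger(t))=\wt\eta(t^*)\qquad\text{for }t\in[0,\tau].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Take the Poisson point process of pockets on $[0,T]$. Replace each time $u$ by $T-u$, and exchange the marked points of each pocket. By Theorem~\ref{thm:KM} and the symmetry of $\mathcal M$, the result has the same law. Sample $(\wt\Phi,\wt\eta)$ conditionally on having these as its pockets up to quantum natural time $T$.

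Each pocket $P$ now comes with a conformal map $\varphi_P\colon P\to\wt P$ which is an equivalence of quantum surfaces. It sends the opening point to the closing point and vice versa. Since it preserves orientation, it exchanges the left and right sides, preserving quantum length.

The set $Z\cap[0,\tau]$ is order-isomorphic to $[0,T]$ with each pocket time split into two points. Thus $u\mapsto T-u$ induces an order-reversing bijection from $Z\cap[0,\tau]$ to $\wt Z\cap[0,\wt\tau]$. Extend it to the gaps by sending the length fraction $b$ to $1-b$. This defines $t\mapsto t^*$. The boundary length processes are the compensated sums of their jumps, which gives \eqref{eq:rev}.

By \eqref{eq:rev}, the map $t\mapsto t^*$ carries $\sim_X$ to $\sim_{\wt Y}$ and $\sim_Y$ to $\sim_{\wt X}$. Proposition~\ref{prop:top} therefore shows that \eqref{eq:phi} defines a bijection from $\eta([0,\tau])\cup\eta^\dagger([0,\tau])$ onto the corresponding set for $\wt\eta$. It is continuous, since both sets are quotients of two compact intervals.

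Put $\varphi=\varphi_P$ in each pocket. The boundary of $P$ is locally connected, so $\varphi_P$ extends continuously to its prime ends. The extension agrees with \eqref{eq:phi} because it preserves quantum length. In both hulls, only finitely many pockets exceed any given diameter. Hence $\varphi$ is a continuous bijection of compact sets, and so a homeomorphism. By invariance of domain, it maps the interior $U$ of $K_\tau$ onto the interior $\wt U$ of $\wt K_{\wt\tau}$.

Let $S=Z\cap[0,\tau]$. We check that every point $p\in U$ outside the pockets lies in $\eta(S)$. We may assume that $p$ is $\eta(v)$ or $\eta^\dagger(v)$ for some $v$ in a gap.
\begin{itemize}
\item Suppose $p=\eta(v)$. If $X$ returns to $X_v$ by time $\tau$, the first return is a time in $S$ at which $\eta$ visits $p$. Otherwise $p=\beta^L_\tau(X_v)\in\partial\h_\tau$, which is impossible for $p\in U$.
\item Suppose $p=\eta^\dagger(v)$. If $Y$ took the value $Y_v$ before time $v$, the last such time lies in $S$ and is a visit to $p$. Otherwise $p\in\R_+$, which is again impossible.
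\end{itemize}

Thus $\varphi$ is holomorphic on $U\setminus\eta(S)$, and $\eta(S)$ has dimension less than $2$ by Theorem~\ref{thm:LC}(a). By Lemma~\ref{lem:tame}, the maps $f(t)=\eta(t)$ and $\wt f(t)=\wt\eta(t^*)$ on $S$ are tame in $U$ and $\wt U$. Proposition~\ref{prop:rigid} shows that $\varphi$ is conformal on $U$.

Finally, $\eta$ has zero Lebesgue measure and is independent of $\Phi$, so it has zero quantum area. The same holds for $\wt\eta$. Since each $\varphi_P$ preserves quantum area, so does $\varphi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:curve}}\label{sec:beads}

Theorem~\ref{thm:quantum} concerns a hull stopped at a quantum time, and this stopping rule biases the curve inside the hull. We first describe the beads in terms of the GFF and in terms of $(X,Y)$. We then remove the bias by integrating over $T$.

\subsection{The beads in terms of the free field}

Fix $z<0$, and let $\sigma$ be the first time at which $\eta$ hits $z$. Let $\zeta$ be the flow line of $h$ of angle $\theta$ from $z$, stopped when it hits $\R_+$. Its weights are $-a>\frac\kappa2-2$ on the left and $a-2\in(-2,\frac\kappa2-2)$ on the right. So it avoids $(-\infty,z)$ and bounces off $(z,0)$.

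Let $D_z$ be the closed region between $\zeta$ and $\R$. Each $p\in\zeta\cap(z,0)$ splits $D_z$ into two closed sets $D_p^+\ni0$ and $D_p^-\ni z$ that meet only at $p$.

\begin{lemma}\label{lem:gffbeads}
The following hold almost surely.
\begin{enumerate}
\item[(a)] $K_\sigma=D_z$.
\item[(b)] For each $p\in\zeta\cap(z,0)$ there is $t_p\in Z$ such that $\eta$ and $\eta^\dagger$ lie in $D_p^+$ during $[0,t_p]$ and in $D_p^-$ during $[t_p,\sigma]$.
\item[(c)] Given $\zeta$, the parts of $(\eta,\eta^\dagger)$ in the different components of $\h\setminus\zeta$ are independent, up to reparameterization. In each bead they are the conformal image of a pair $(\xi,\xi^\dagger)$ whose law $\mu$ is scale invariant and does not depend on $z$. The range of each of $\xi$ and $\xi^\dagger$ is $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $\zeta$ lies in the light cone, so every pocket is either inside or outside $D_z$. Flow lines of angle $\theta$ from inside $D_z$ merge into the right side of $\zeta$ continued along $\R_+$, and those from outside merge into its left side. By Theorem~\ref{thm:LC}(c), the pockets inside $D_z$ come first.

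Let $\sigma'$ be the supremum of their closing times. The gaps are dense in time and the pockets are dense in $\h$, so $K_{\sigma'}=D_z$. The leftmost real point of this hull is $z$, so $\sigma\le\sigma'$. An $\SLE_\kappa(\rho)$ hits $(-\infty,0)$, and by scale invariance it does so at arbitrarily small times. By the strong Markov property, $\eta$ hits $(-\infty,z)$ immediately after time $\sigma$. Hence $\sigma=\sigma'$, proving (a).

In the same way, the pockets in $D_p^+$ precede those in $D_p^-$. Let $t_p$ be the supremum of the closing times of the former. Part (b) follows by continuity.

For (c), the value $-\lambda$ on $\R_-$ is that of the left side of a flow line of angle $0$. So, given $\zeta$, the field in each bead $B$ has the boundary data \eqref{eq:beaddata}. By Lemma~\ref{lem:restrict}, the light cone in $\ol B$ is the image of $\Lambda$ generated by $h|_B$. The two sides of each pocket in $B$ are flow lines of $h|_B$. The order of these pockets is decided by flow lines of angle $\theta$, which merge within $\ol B$. Therefore $(\eta,\eta^\dagger)$ in $B$ is a conformally covariant function of $h|_B$.

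The same reasoning shows that the curves in the remaining component of $D_z$ are determined by the field there. The curves after time $\sigma$ are conditionally independent of the past by the strong Markov property. Finally, the pockets are dense in $B$ and their diameters tend to zero. Each of the two curves therefore has range $\ol B$ minus the pockets: it visits the boundary of $B$ and the side of each pocket that it does not trace, by (ii) and (iii) of Proposition~\ref{prop:top}.
\end{proof}

This proves every assertion of Theorem~\ref{thm:curve} except the symmetry of $\mu$.

\subsection{The beads in terms of the boundary lengths}

For $\tau\in Z$, call $t\in[0,\tau]$ a \emph{cut time} of $[0,\tau]$ if
\[
X_t=\inf_{[0,t]}X\qquad\text{and}\qquad Y_t=\inf_{[t,\tau]}Y.
\]
A \emph{cut interval} of $[0,\tau]$ is an interval $I=[t_1,t_2]$ between two consecutive cut times. We will use the following direct consequence of the definition. If $I$ is a cut interval of $[0,\tau]$ and $\tau'\ge t_2$, then
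\begin{equation}\label{eq:persist}
I\text{ is a cut interval of }[0,\tau']\quad\Longleftrightarrow\quad Y\ge Y_{t_2}\text{ on }[t_2,\tau'].
\end{equation}

For $\ell>0$, let $\sigma_\ell$ be the first time at which $X=-\ell$. It is the hitting time of the point $z=\beta_0^L(-\ell)$. This point is determined by $\Phi$, so Lemma~\ref{lem:gffbeads} applies to it conditionally on $\Phi$.

\begin{lemma}\label{lem:cut}
Fix $\ell>0$. Almost surely, the cut intervals of $[0,\sigma_\ell]$ are exactly the time intervals in which $\eta$ traverses the beads of $K_{\sigma_\ell}$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_\ell$. We first show that each $t=t_p$ is a cut time. Suppose that $X_t>m:=\inf_{[0,t]}X$. Then $X$ takes every value in $(m,X_t)$ both before $t$ and during $[t,\sigma]$. By \eqref{eq:consistent} and \eqref{eq:sides}, the arc $\beta_t^L((m,X_t))$ lies in both $\eta([0,t])$ and $\eta([t,\sigma])$. It is therefore contained in $D_p^+\cap D_p^-=\{p\}$, which is impossible.

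Similarly, suppose that $Y_t>m':=\inf_{[t,\sigma]}Y$. Then $\beta_t^R((m',Y_t))$ lies in $\eta^\dagger([t,\sigma])\subset D_p^-$ and also in $\eta^\dagger([0,t])\cup\R_+\subset D_p^+\cup\R_+$. Again it is contained in $\{p\}$, which is impossible.

Conversely, a cut time $t$ lies in $Z$ and satisfies $\eta(t)=\beta_0^L(X_t)=\beta_\sigma^R(Y_t)$. By Lemma~\ref{lem:gffbeads}(a), this point belongs to $\zeta\cap\R_-$.

It remains to see that distinct cut times in $[0,\sigma)$ give distinct points. If $s<t<\sigma$ gave the same point, then $t$ would be the end of an excursion of $X$ above its running infimum. Such times are exhausted by countably many stopping times of the L\'evy process, and after each of them $Y$ immediately drops below its current value. So $t$ would not be a cut time.
\end{proof}

Let $I=[t_1,t_2]$ be such a cut interval and let $B$ be its bead. The boundary of $B$ consists of the arcs $\beta_0^L([X_{t_2},X_{t_1}])$ and $\beta^R_{\sigma_\ell}([Y_{t_1},Y_{t_2}])$. Let $\psi_B\colon B\to\h$ be the conformal map that sends $\eta(t_2)$ to $0$ and $\eta(t_1)$ to $\infty$, scaled so that $[-1,1]$ carries half of the quantum length of $\partial B$. This map depends only on $\Phi$ and $\zeta$. Put
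\[
\Xi_I=\big(\psi_B\circ\eta|_I,\ \psi_B\circ\eta^\dagger|_I\big),
\]
with each curve regarded up to reparameterization. For a pair $\Xi=(\xi,\xi^\dagger)$, write $\Xi^*=(\CR(J\circ\xi^\dagger),\CR(J\circ\xi))$.

\subsection{Removing the quantum field}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
We must show that $\mu$ is invariant under $\Xi\mapsto\Xi^*$. Fix $M>1$. Given $T>0$, write $\tau=\tau_T$, $m_X=\inf_{[0,\tau]}X$ and $m_Y=\inf_{[0,\tau]}Y$. For a cut interval $I=[t_1,t_2]$ of $[0,\tau]$, put $G(T,I)=1$ if all eight numbers
\begin{equation}\label{eq:eight}
\begin{array}{llll}
X_{t_1}-X_{t_2},&\quad X_{t_2}-m_X,&\quad -m_X,&\quad X_\tau-m_X,\\[2pt]
Y_{t_2}-Y_{t_1},&\quad Y_{t_1}-m_Y,&\quad Y_\tau-m_Y,&\quad -m_Y
\end{array}
\end{equation}
lie in $[1/M,M]$. Put $G(T,I)=0$ in all other cases.

If $G(T,I)=1$, then $t_2<\sigma_\ell<\tau$ whenever $0<\ell+X_{t_2}<1/M$. By \eqref{eq:persist}, $I$ is a cut interval of $[0,\sigma_\ell]$ for all such $\ell$. In particular $\Xi_I$ is defined. For bounded measurable $F\ge0$, let
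\[
N(F)=\int_0^\infty\E\Big[\sum_IG(T,I)F(\Xi_I)\Big]\,dT .
\]

\emph{Step 1: $0<N(1)<\infty$ for large $M$.} For each $T$, at most $M^2$ intervals contribute. They contribute only if $X_\tau\le M$ and $m_X\ge-M$. From any point of $[-M,M]$, the stable process $X$ has a uniformly positive chance of passing below $-M$ within unit time. So the expected time it spends in $[-M,M]$ before doing so is finite, and $N(1)<\infty$.

For positivity, take a cut interval of $[0,\sigma_1]$ with $t_2<\sigma_1$. Such intervals exist by Lemma~\ref{lem:cut}. Their endpoints are distinct points of $(z,0)\cap\zeta$, so $\inf_{[0,\sigma_1]}Y<Y_{t_1}<Y_{t_2}<Y_{\sigma_1}$. By \eqref{eq:persist}, this interval remains a cut interval for a short time after $\sigma_1$. For almost every such $T$, the numbers \eqref{eq:eight} are positive. Hence $N(1)>0$ once $M$ is large, and we fix such an $M$.

\emph{Step 2: $N(F)=N(F^*)$, where $F^*(\Xi)=F(\Xi^*)$.} Fix $T$ and use the coupling of Theorem~\ref{thm:quantum}. By \eqref{eq:rev}, the map $I\mapsto I^*$ is a bijection between the cut intervals of the two copies. It exchanges the two rows of \eqref{eq:eight}, so it preserves $G$.

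Suppose that $G(T,I)=1$. By \eqref{eq:phi}, $\varphi$ maps the bead $B$ of $I$ conformally onto the bead $\wt B$ of $I^*$, and exchanges the roles of the two marked points. By \eqref{eq:rev}, it preserves quantum length along the boundary. Therefore $\psi_{\wt B}\circ\varphi=J\circ\psi_B$, and $\wt\Xi_{I^*}=\Xi_I^*$. Taking expectations and integrating over $T$ gives $N(F)=N(F^*)$.

\emph{Step 3: $N(F)=\mu(F)N(1)$.} Put $w(I)=\int_0^\infty G(T,I)\,dT$. Only countably many intervals have $w(I)>0$, since each is a cut interval of $[0,\sigma_\ell]$ for some rational $\ell$. For each of them, $1=M\int\mathbf 1\{0<\ell+X_{t_2}<1/M\}\,d\ell$. Inserting this identity gives
\begin{equation}\label{eq:palm}
N(F)=M\int_0^\infty\E\Big[\sum_{I}\mathbf 1\{0<\ell+X_{t_2}<1/M\}\,w(I)\,F(\Xi_I)\Big]\,d\ell,
\end{equation}
where the sum is now over the cut intervals of $[0,\sigma_\ell]$.

Fix $\ell$, and let $I$ be such an interval, with bead $B$. If $I$ is a cut interval of $[0,\tau]$, then $m_Y=\inf_{[0,t_1]}Y$ and $m_X=\inf_{[t_2,\tau]}X$. Together with \eqref{eq:persist}, this shows that $w(I)$ is a function of three things: the path of $(X,Y)$ before $t_1$, the lengths of the two sides of $B$, and the increments of $(X,Y)$ after $t_2$ in quantum natural time measured from $t_2$. Because we have integrated over $T$, the duration of $I$ does not enter.

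Quantum natural time is recovered by counting small pockets. These three things are therefore determined by $\Phi$, $\zeta$, and the curves outside $B$. By Lemma~\ref{lem:gffbeads}(c) and the independence of $\Phi$ and $h$, the conditional law of $\Xi_I$ given this information is $\mu$. So $F(\Xi_I)$ may be replaced by $\mu(F)$ in \eqref{eq:palm}.

The three steps together give $\mu(F)=\mu(F^*)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We now allow all $\theta\in[0,\pi]$. Write $\iota(z)=1/\ol z$.

\begin{proposition}\label{prop:Lambda}
For every $\kappa\in(0,4)$ and $\theta\in(0,\pi]$, the law of $\Lambda$ is invariant under $\iota$.
\end{proposition}

\begin{proof}
Suppose first that $\theta<\min(\pi,\theta_c)$. By Theorem~\ref{thm:curve} and Lemma~\ref{lem:gffbeads}(c), the law of $\Lambda$ is invariant under $J$. The transformation $h(z)\mapsto-h(-\ol z)-\theta\chi$ preserves the boundary data \eqref{eq:beaddata}. It turns a flow line of angle $\vartheta$ into the mirror image of a flow line of angle $\theta-\vartheta$. So the law of $\Lambda$ is also invariant under $z\mapsto-\ol z$. The composition of these two maps is $\iota$.

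If $\theta\ge\theta_c$, the light cone is space-filling \cite{LC,Mil}, and $\Lambda=\ol\h$. The remaining case is $\theta=\pi$ and $\kappa\in(2,4)$. Then $\Lambda$ is the range of an $\SLE_{\kappa'}(\frac{\kappa'}2-4;\frac{\kappa'}2-4)$ with $\kappa'\in(4,8)$ \cite[Theorem~1.4]{IG1}, and this curve is reversible by \cite[Theorem~1.2]{IG3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work in $(\h,0,\infty)$. The reflection used above turns the $(\theta;\rho_1,\rho_2)$ light cone into the $(\theta;\rho_2,\rho_1)$ light cone. So the two formulations are equivalent, and it suffices to prove invariance under $\iota$.

By \cite[Theorem~1.1]{IG2}, if $\gamma$ is an $\SLE_\kappa(\rho;\rho')$ with $\rho,\rho'>-2$, then $\CR(\iota\circ\gamma)$ has the same law as $\gamma$. This settles the case $\theta=0$, so let $\theta>0$.

Apply that theorem to $\eta_R$. Given $\eta_R$, the curve $\eta_L$ is an independent $\SLE_\kappa(\rho_1;a-2)$ in each component to the left of $\eta_R$ \cite[Section~2.2]{IG2}. Applying the theorem again in each such component shows that the law of the pair $(\eta_L,\eta_R)$ is invariant under $\iota$ and time-reversal.

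The paths generating $\LC$ stay between $\eta_L$ and $\eta_R$. By Lemma~\ref{lem:restrict}, given this pair, $\LC$ is the union of the two curves and of independent conformal images of $\Lambda$ in the components between them. The map $\iota$ acts anti-conformally on each component and exchanges its first and last points. By Proposition~\ref{prop:Lambda}, it carries the conditional law of $\LC$ given the pair to the conditional law of $\LC$ given the reversed pair.
\end{proof}

\section{Multiple force points}\label{sec:multi}

Yu's theorem \cite[Theorem~1.1]{Yu} is the case $\theta=0$ of Theorem~\ref{thm:multi}. It includes the fact that the constant $c$ depends only on $\kappa$ and the successive values of $r$, and not on the locations of the jumps. (It is stated there for the map $J$, which differs from $\iota$ by a reflection.)

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $\theta>0$. The conditional law of $\LC$ given $(\eta_L,\eta_R)$ does not depend on $r$, and we have just seen that it commutes with reversal. So it suffices to compute the law of the reversed pair.

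For a curve $\gamma$ from $0$ to $\infty$, define $\psi_x^\gamma$ as in Theorem~\ref{thm:multi}, with $\gamma$ in place of $\LC$. Let $w_-(\gamma)$ and $w_+(\gamma)$ be the products of $|x(\psi_x^\gamma)'(x)|^{\wh\rho_x(\kappa-4)/(2\kappa)}$ over the negative and the positive jump points of $\wh r$, respectively.

By Yu's theorem, the reversal of $\eta_R$ has density proportional to $w_-(\eta_R)w_+(\eta_R)$ with respect to the law of $\eta_R$ under $\p_{\wh r}$. Given $\eta_R$, the curve $\eta_L$ is an independent $\SLE_\kappa(\underline\rho)$ in each component $U$ to the left of $\eta_R$. Its cumulative weights are given by $r$ on the left side of $U$ and equal $a-2$ on the right side.

Apply Yu's theorem in each $U$, and work in the reversed picture. Let $\psi_U\colon U\to\h$ send the first and last points of $U$ to $0$ and $\infty$. For a jump point $x\in\partial U$, the quantities raised to the power $\wh\rho_x(\kappa-4)/(2\kappa)$ in the two applications are
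\[
\left|\frac{x\,\psi_U'(x)}{\psi_U(x)}\right|\qquad\text{and}\qquad\left|\frac{\psi_U(x)\,(\psi_x^{\eta_L})'(x)}{\psi_U'(x)}\right|.
\]
Their product is $|x(\psi_x^{\eta_L})'(x)|$. Hence the reversed pair has density
\[
C(\eta_R)\,w_-(\eta_L)\,w_+(\eta_R)
\]
with respect to $\p_{\wh r}$. Here $C(\eta_R)$ is the product of the normalizing constants. It depends only on the partition of the negative jump points among the components $U$.

Exchanging the roles of the two curves gives the same density with a factor $C'(\eta_L)$ in place of $C(\eta_R)$. The weights are positive, so $C(\eta_R)=C'(\eta_L)$ almost surely under $\p_{\wh r}$.

Let $A\subset(-\infty,0)$ be a compact interval containing all negative jump points. On the event $\eta_R\cap A=\emptyset$, the partition is trivial, so $C(\eta_R)$ equals a deterministic constant $c$. We claim that this event has positive conditional probability given $\eta_L$.

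The set $\eta_L\cap A$ lies on the left sides of finitely many components to the right of $\eta_L$, away from their endpoints. In each of these, $\eta_R$ is a flow line that must avoid a compact boundary arc. Change the boundary data on that arc so that the cumulative weight there is at least $\frac\kappa2-2$. The new flow line almost surely avoids the arc, so it stays at some fixed distance from it with positive probability. Away from the arc the two fields are mutually absolutely continuous \cite[Proposition~3.4]{IG1}. This proves the claim.

It follows that $C'(\eta_L)=c$ almost surely, which completes the proof.
\end{proof}

\end{document}
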